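\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=15cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}^{1,2}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Convergence Rate of Eigenvalues for a Shrinking Tube\\ Attached to a Nonsmooth Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

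\begin{abstract}
A thin tube of arbitrary section is attached to a bounded domain at a boundary point having a tangent cone. For a Dirichlet eigenvalue of any multiplicity, we find an asymptotic equivalent of the variation of each branch, unless the corresponding eigenfunctions vanish to infinite order at the junction. Under a Dini condition the equivalent is a pure power, and this condition cannot be weakened. The exceptional case does occur: in every dimension $N\geq3$ we construct a $C^1$ domain with an eigenfunction vanishing to infinite order at a boundary point. Its eigenvalue converges faster than every power of the width of the tube.
\end{abstract}

\section{Introduction and Main Results}

This paper concerns the speed at which Dirichlet eigenvalues return to their unperturbed values when a thin tube, glued to a bounded domain, collapses. Felli and Ognibene \cite{FO} computed this speed for a simple eigenvalue and a flat boundary. We determine what their formula becomes when the boundary is neither flat nor smooth, and how much regularity it needs in order to survive.

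Let $N\geq2$, write $x=(x_1,x')\in\R\times\R^{N-1}$, and let $\Omega\subset\R^N$ be bounded, open and connected. Given a Lipschitz, positively $1$-homogeneous function $g\colon\R^{N-1}\to\R$, set
\[
d(x):=x_1-g(x'),\qquad \cC:=\{d>0\}.
\]
We assume that $\cC$ is \textbf{tangent} to $\Omega$ at $0$: for a nondecreasing $\omega\geq0$ with $\omega(0^+)=0$, and for all small $r$,
\begin{equation}\label{tan}
\{x\in B_r\colon d(x)>r\omega(r)\}\subseteq\Omega\cap B_r\subseteq\{d>-r\omega(r)\}.
\end{equation}
In suitable coordinates this holds at every boundary point of a $C^1$ domain (with $g=0$) and of a convex domain. No regularity is required at other points. To leave room for the tube we also assume
\begin{equation}\label{room}
\overline\Omega\cap\big([-1,0)\times\{0\}\big)=\emptyset .
\end{equation}
Let $\Sigma\subset\R^{N-1}$ be any nonempty bounded open set, fix $L>\sup_\Sigma|g|$, and define
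\[
T_\e:=(-1,L\e)\times\e\Sigma,\qquad\Omega^\e:=\Omega\cup T_\e,\qquad \Pi:=\cC\cup(\R\times\Sigma).
\]
Let $p\in L^\infty(\R^N)$, with $p\geq0$ and $p\not\equiv0$ in $\Omega$. We denote by $(\lambda_n)$ and $(\lambda_n^\e)$ the Dirichlet eigenvalues of $-\Delta\phi=\lambda p\phi$ in $\Omega$ and in $\Omega^\e$, repeated according to multiplicity. We fix an eigenvalue
\[
\lambda=\lambda_j=\dots=\lambda_{j+m-1}
\]
of multiplicity $m\geq 1$, and give its eigenspace $E$ the norm $\|\phi\|^2=\int p\phi^2$. All functions are extended by zero outside their domains.

The case $g=0$, $\omega=0$ has been studied repeatedly. Gadyl'shin \cite{Ga} obtained expansions by matching, and Abatangelo, Felli and Terracini \cite{AFT} treated eigenfunctions with a zero of order one at the junction. The main theorem of \cite{FO} states that, if $m=1$ and $\Sigma$ is smooth and starshaped, then
\begin{equation}\label{FO}
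\lambda_j-\lambda_j^\e=(C_k(\Sigma)+o(1))\,\e^{N+2k-2},\qquad C_k(\Sigma)>0,
\end{equation}
where $k$ is the vanishing order of the eigenfunction at $0$. The closest work to ours is that of Abatangelo and Ognibene \cite{AO}. Still for a flat boundary, and with $p\equiv1$, they allow Lipschitz sections and multiple eigenvalues, and they introduce the torsion form used below. For the related problem of a shrinking Neumann window, a smooth curved boundary is allowed in \cite{FNO}. An abstract theory covering such perturbations is developed in \cite{BORS}.

Our statements need some notation. Let $\cP_\gamma$ be the space of $\gamma$-homogeneous functions in $H^1_\loc(\R^N)$ which are harmonic in $\cC$ and vanish outside it. The set $\Gamma:=\{\gamma>0\colon\cP_\gamma\neq\{0\}\}$ is discrete, because the numbers $\gamma(\gamma+N-2)$ are the Dirichlet eigenvalues of $\cC\cap\mathbb S^{N-1}$. The spaces $\cP_\gamma$ are finite dimensional and mutually orthogonal in $L^2(B_1)$. Let $\pi_\gamma$ be the orthogonal projection of $L^2(B_1)$ onto $\cP_\gamma$. On the algebraic sum $\cP:=\bigoplus_\gamma\cP_\gamma$ we consider
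\begin{equation}\label{T}
\cT(\psi):=\sup_{v\in C_c^\infty(\Pi)}\Big\{-2\int\nabla\psi\cdot\nabla v-\int|\nabla v|^2\Big\}.
\end{equation}
This is a positive definite quadratic form (Lemma \ref{posdef}). If $g=0$, then $\Gamma=\{1,2,\dots\}$ and $-\int\nabla\psi\cdot\nabla v=\int_\Sigma v\,\partial_1\psi\,dx'$, so that $\cT$ evaluated at the leading term of the eigenfunction is the constant $C_k(\Sigma)$ in \eqref{FO}. Finally, we put
\[
h_\phi(r):=\|\phi(r\,\cdot)\|_{L^2(B_1)} .
\]

\begin{proposition}\label{order}
For every $\phi\in E\setminus\{0\}$ the \emph{vanishing order}
\[
k(\phi):=\lim_{r\to0}\frac{\log h_\phi(r)}{\log r}
\]
exists and belongs to $\Gamma\cup\{\infty\}$. There are $\kappa_1<\dots<\kappa_q$ in $\Gamma$ and an orthogonal decomposition $E=E_1\oplus\dots\oplus E_q\oplus E_\infty$ such that $k=\kappa_l$ on $E_l\setminus\{0\}$ and $k=\infty$ on $E_\infty\setminus\{0\}$.
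\end{proposition}

Here $q=0$ and $E_\infty=\{0\}$ are allowed. Let $k_1\leq\dots\leq k_m$ be the orders $\kappa_1,\dots,\kappa_q,\infty$, each repeated according to the dimension of the corresponding space. For $\phi=\phi_1+\dots+\phi_q+\phi_\infty$ define
\[
\Psi_\e\phi:=\sum_{l=1}^q\pi_{\kappa_l}[\phi_l(\e\,\cdot)]\in\cP,
\]
and let $\theta_1(\e)\geq\dots\geq\theta_m(\e)$ be the eigenvalues of the form $\phi\mapsto\cT(\Psi_\e\phi)$ on $E$.

\begin{theorem}\label{main}
Assume \eqref{tan} and \eqref{room}, and let $1\leq i\leq m$. The following hold as $\e\to0$.
\begin{enumerate}
\item[(i)] If $k_i=\infty$, then $\lambda-\lambda_{j+i-1}^\e=O(\e^n)$ for every $n$.
\item[(ii)] If $k_i<\infty$, then
\[
\lambda-\lambda^\e_{j+i-1}=(1+o(1))\,\e^{N-2}\theta_i(\e)=\e^{N+2k_i-2+o(1)} .
\]
\item[(iii)] Suppose moreover that $\int_0\omega(r)\,dr/r<\infty$. Then for $\phi\in E_l$ the limit $\mathfrak B_l\phi:=\lim_{r\to0}r^{-\kappa_l}\phi(r\,\cdot)$ exists in $H^1_\loc(\R^N)$, and $\mathfrak B_l\colon E_l\to\cP_{\kappa_l}$ is injective. If $i=\dim E_1+\dots+\dim E_{l-1}+n$ with $1\leq n\leq\dim E_l$, then
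\[
\lim_{\e\to0}\frac{\lambda-\lambda^\e_{j+i-1}}{\e^{N+2\kappa_l-2}}=\mu_{l,n}>0,
\]
where $\mu_{l,1}\geq\mu_{l,2}\geq\dots$ are the eigenvalues of the quadratic form
\begin{equation}\label{schur}
E_l\ni\phi\longmapsto\min\big\{\cT(\mathfrak B_l\phi+Q)\colon Q\in\mathfrak B_1E_1+\dots+\mathfrak B_{l-1}E_{l-1}\big\}.
\end{equation}
\end{enumerate}
\end{theorem}

The minimum in \eqref{schur} matters even for a flat boundary. The coefficients stated in the arXiv version of \cite{AO} are the eigenvalues of $\cT(\mathfrak B_l\phi)$. They agree with ours for $l=1$, but not in general (Remark \ref{square}). The analogous correction for planar domains with a small hole was recently made by Abatangelo, L\'ena and Musolino \cite{ALM}.

Known unique continuation theorems exclude alternative (i) in the following cases.
\begin{enumerate}
\item[(a)] $\partial\Omega$ is of class $C^{1,\mathrm{Dini}}$ near $0$. By \cite{AE}, a nontrivial solution of $\Delta u+Vu=0$, $V\in L^\infty$, which vanishes on such a boundary near $0$ has finite order at $0$.
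\item[(b)] $N=2$ and $\Omega$ is a Lipschitz epigraph near $0$. Flattening and odd reflection give a planar, uniformly elliptic equation in divergence form with bounded coefficients. Such equations have the strong unique continuation property \cite{Al}.
\item[(c)] $\Omega$ is convex and $p$ is constant. The boundary doubling property of harmonic functions vanishing on an open part of a convex boundary \cite{AEK} applies to $\phi(x)e^{\sqrt{\lambda p}\,t}$ in $\Omega\times\R$.
\end{enumerate}
In these cases (ii) applies to every branch. From (a) we obtain, in particular, the following.

\begin{corollary}\label{cor}
If $\partial\Omega$ is of class $C^{1,\mathrm{Dini}}$ near $0$, with inner normal $e_1$ at $0$, and \eqref{room} holds, then every branch obeys the power law in Theorem \ref{main}(iii), with an integer order. In particular, for a simple eigenvalue \eqref{FO} holds with the same constant, for every bounded open section $\Sigma$.
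\end{corollary}

One would like to have \eqref{FO}, or at least its exponent, for all $C^1$ domains. Our next two results show that both statements are false. The first says that the Dini condition is optimal.

\begin{theorem}\label{nondini}
Assume \eqref{tan} with $g=0$ and \eqref{room}. Then $\lambda_1-\lambda_1^\e=\e^{N+o(1)}$. Moreover, let $\omega_*\geq0$ be nondecreasing with $\int_0\omega_*(r)\,dr/r=\infty$. Then
\[
\lim_{\e\to0}\frac{\lambda_1-\lambda_1^\e}{\e^N}=
\begin{cases}0,&\text{if }x_1\geq|x|\,\omega_*(|x|)\text{ on }\partial\Omega\text{ near }0,\\
+\infty,&\text{if }x_1\leq-|x|\,\omega_*(|x|)\text{ on }\partial\Omega\text{ near }0.\end{cases}
\]
\end{theorem}

For any concave modulus of continuity $\omega_0$ which is not Dini, this applies to the $C^{1,\omega_0}$ boundaries $x_1=\pm\int_0^{|x'|}\omega_0$, with $\omega_*(r)=\frac14\omega_0(r/4)$. It reflects the known failure of the Hopf lemma in non-Dini domains, see \cite{AN}.

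\begin{theorem}\label{infinite}
Let $N\geq3$ and $p\equiv1$. There exist a bounded $C^1$ domain $\Omega$, smooth away from $0\in\partial\Omega$ and satisfying \eqref{tan} with $g=0$ and \eqref{room}, and a simple eigenvalue $\lambda_j$ whose eigenfunction vanishes to infinite order at $0$. Consequently, for every section $\Sigma$ and every $n$,
\[
\lambda_j-\lambda_j^\e=O(\e^n)\quad\text{as }\e\to0.
\]
\end{theorem}

Thus strong unique continuation at the boundary, under Dirichlet conditions, fails in $C^1$ domains. We know of no earlier example of this, even among Lipschitz domains. By (b), the restriction $N\geq3$ is necessary. The phenomenon occurs at a single point, so it does not conflict with Tolsa's theorem \cite{To} on boundary sets of positive measure. Our construction gives no explicit modulus of continuity for the normal, and we do not determine which non-Dini moduli force finite order.

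The proofs use neither Pohozaev identities nor Almgren's frequency. We first compare each branch with an eigenvalue of the torsion form of \cite{AO}, up to a small \emph{relative} error. This is a Schur complement argument of the kind used by Grubi\v{s}i\'c \cite{Gr} for Ritz values. The local analysis rests on a three-ball lemma in the style of Simon \cite{Si} and on the translation argument of Savar\'e \cite{Sa}. For harmonic functions, the existence of the vanishing order at a point with a tangent cone, and the expansion under a Dini-type condition, are due to Kriventsov and Li \cite{KL}; see also \cite{KZ}. We prove the versions needed here, which include a potential and are uniform on eigenspaces. The construction behind Theorem \ref{infinite} transfers a solution from one mode to another at a crossing of eigenvalues. This idea goes back to the counterexamples of Pli\'s \cite{Pl} and Miller \cite{Mi} for equations with rough coefficients. Here only the boundary is allowed to vary.

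Section \ref{s2} collects preliminary facts, and Section \ref{s3} contains the proof of Proposition \ref{order}. The reduction to the torsion form is carried out in Section \ref{s4} and the blow-up analysis in Section \ref{s5}. Theorems \ref{main} and \ref{nondini} are proved in Section \ref{s6}, and Theorem \ref{infinite} in Section \ref{s7}. The appendix contains a lemma on graded quadratic forms.

\section{Preliminaries and Notation}\label{s2}

We write $V:=H^1_0(\Omega)\subseteq V_\e:=H^1_0(\Omega^\e)$ and
\[
a(u,v):=\int\nabla u\cdot\nabla v,\qquad b(u,v):=\int puv,\qquad a(u):=a(u,u),\qquad b(u):=b(u,u).
\]
By interior unique continuation, $h_\phi(r)>0$ for $\phi\in E\setminus\{0\}$ and $r>0$. Translating in the direction $e_1$, one sees that a compactly supported $H^1$ function which vanishes a.e. outside $\cC$ belongs to $H_0^1(\cC)$.

\subsection{Geometry of the Junction}

By \eqref{room}, the set $\overline\Omega\cap\overline{T_\e}$ shrinks to $0$ as $\e\to0$. By \eqref{tan}, its points satisfy $-C\e-o(|x|)\leq x_1\leq L\e$ and $|x'|\leq C\e$. Hence we can fix $R>1$ such that, for small $\e$,
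\[
\overline\Omega\cap\overline{T_\e}\subset B_{R\e},\qquad\overline\cC\cap\big((-\infty,L]\times\overline\Sigma\big)\subset B_R .
\]
Enlarging $R$, we may suppose that $B_R$ contains a ball $B^*$ whose closure lies in $\{d<0\}\setminus(\R\times\overline\Sigma)$. For small $\e$ this ball meets neither $\Pi$ nor $\e^{-1}\Omega^\e$. We shall use the Poincar\'e inequality
\begin{equation}\label{poinc}
\|v\|_{L^2(B_\rho)}\leq C_\rho\|\nabla v\|_{L^2(B_\rho)}\qquad\text{if }\rho\geq R\text{ and }v=0\text{ on }B^* .
\end{equation}
Fix $\chi\in C_c^\infty(B_{2R})$ equal to $1$ near $\overline{B_R}$, and let $\chi_\e:=\chi(\cdot/\e)$. Outside $B_{R\e}$ the sets $\Omega$ and $T_\e$ are disjoint. Therefore
\begin{equation}\label{split}
(1-\chi_\e)\,v\,\mathbf 1_\Omega\in V\qquad\text{for all }v\in V_\e .
\end{equation}

\subsection{The Torsion Forms}

For $\phi\in E$ and $v\in V_\e$ set
\[
L_\phi(v):=\lambda b(\phi,v)-a(\phi,v),\qquad\cT_\e(\phi):=\sup_{v\in V_\e}\{2L_\phi(v)-a(v)\}.
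\]
Thus $\cT_\e(\phi)$ is the squared norm of $L_\phi$ on $(V_\e,a)$, and it is a quadratic form in $\phi$. The functional $L_\phi$ vanishes on $V$ and on functions which are zero in $\Omega$. By \eqref{split},
\begin{equation}\label{local}
L_\phi(v)=L_\phi(\chi_\e v).
\end{equation}
Scaling, \eqref{poinc} and the Caccioppoli inequality then give
\begin{equation}\label{upper}
\cT_\e(\phi)\leq C\e^{N-2}h_\phi(4R\e)^2 .
\end{equation}

\begin{lemma}\label{posdef}
$\cT$ is a finite, positive definite quadratic form on $\cP$.
\end{lemma}

\begin{proof}
Let $\ell_\psi(v):=-\int\nabla\psi\cdot\nabla(\chi v)$. As in \eqref{local}, $\ell_\psi(v)=-\int\nabla\psi\cdot\nabla v$ for $v\in C_c^\infty(\Pi)$. By \eqref{poinc}, $\ell_\psi$ is bounded with respect to $\|\nabla v\|_{L^2}$, and $\cT(\psi)$ is its squared norm. If $\cT(\psi)=0$, then $\psi$ is harmonic in the connected set $\Pi$. Since it vanishes in the nonempty open set $\Pi\setminus\overline\cC$, it is zero.
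\end{proof}

\section{A Discrete Monotonicity Formula}\label{s3}

\begin{lemma}\label{compact}
Let $r_n\to0$ and $\phi_n\in E$, and suppose that $u_n:=\phi_n(r_n\cdot)$ is bounded in $L^2(B_\rho)$. Then a subsequence converges strongly in $H^1_\loc(B_\rho)$ to a function $u=\sum_{\gamma\in\Gamma}u_\gamma$, with $u_\gamma\in\cP_\gamma$, and
\[
h_u(r)^2=\sum_{\gamma\in\Gamma}r^{2\gamma}h_{u_\gamma}(1)^2\qquad\text{for }r\leq\rho .
\]
\end{lemma}

\begin{proof}
We have $-\Delta u_n=r_n^2\lambda p(r_n\cdot)u_n$ in $r_n^{-1}\Omega$. By the Caccioppoli inequality, a subsequence converges weakly in $H^1_\loc(B_\rho)$ and strongly in $L^2_\loc(B_\rho)$. By \eqref{tan}, the limit $u$ is harmonic in $\cC\cap B_\rho$ and vanishes outside $\cC$. For $\xi\in C_c^\infty(B_\rho)$, testing the equations with $\xi^2u_n$ and $\xi^2u$ gives
\[
\int\xi^2|\nabla u_n|^2=-2\int\xi u_n\nabla\xi\cdot\nabla u_n+o(1)\to-2\int\xi u\nabla\xi\cdot\nabla u=\int\xi^2|\nabla u|^2 .
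\]
So the convergence is strong. The expansion follows by separation of variables, since the singular modes do not belong to $H^1$ near $0$.
\end{proof}

\begin{lemma}\label{three}
For every $\sigma\in\R\setminus\Gamma$ there is $r_\sigma>0$ such that, for all $\phi\in E\setminus\{0\}$ and $r\leq r_\sigma$,
\[
h_\phi(2r)\leq2^\sigma h_\phi(r)\quad\Longrightarrow\quad h_\phi(r)<2^\sigma h_\phi(r/2).
\]
\end{lemma}

\begin{proof}
Otherwise there are $r_n\to0$ and $\phi_n$ violating the implication, normalized by $h_{\phi_n}(r_n)=1$. Lemma \ref{compact} with $\rho=2$ gives a limit $u$ with $h_u(1)=1$, $h_u(2)\leq2^\sigma$ and $h_u(1/2)\leq2^{-\sigma}$. Hence
\[
\sum_{\gamma\in\Gamma}\big(4^{\gamma-\sigma}+4^{\sigma-\gamma}-2\big)h_{u_\gamma}(1)^2\leq0 .
\]
All the coefficients are positive, so $u=0$, a contradiction.
\end{proof}

Fix $\sigma\notin\Gamma$ and $\phi\in E\setminus\{0\}$, and recall that $r^{N/2}h_\phi(r)$ is nondecreasing. There are two possibilities. If $h_\phi(2r)>2^\sigma h_\phi(r)$ for all $r\leq r_\sigma$, iteration gives
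\begin{equation}\label{A}
h_\phi(\rho)\leq C_\sigma(\rho/\rho')^\sigma h_\phi(\rho')\qquad\text{for }\rho\leq\rho'\leq r_\sigma .
\end{equation}
Otherwise Lemma \ref{three} gives $\bar r\leq r_\sigma$ with $h_\phi(\bar r)<2^\sigma h_\phi(\bar r/2)$. This inequality also holds in a neighbourhood of $\phi$ in $E$, and by Lemma \ref{three} it propagates to all the radii $2^{-n}\bar r$. Therefore, for all $\tilde\phi$ in that neighbourhood,
\begin{equation}\label{B}
h_{\tilde\phi}(\rho)\geq C_\sigma^{-1}(\rho/\rho')^\sigma h_{\tilde\phi}(\rho')\qquad\text{for }\rho\leq\rho'\leq\bar r .
\end{equation}
The quotient $\log h_\phi(r)/\log r$ has lower limit at least $\sigma$ in the first case, and upper limit at most $\sigma$ in the second. Since $\sigma$ ranges over a dense set, $k(\phi)$ exists in $[-N/2,\infty]$. Moreover \eqref{A} holds if $k(\phi)>\sigma$, and \eqref{B} holds if $k(\phi)<\sigma$.

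\begin{lemma}\label{uniform}
Let $F\neq\{0\}$ be a subspace of $E$ whose nonzero elements all have the same finite order $\kappa$.
\begin{enumerate}
\item[(i)] For every $\eta>0$ there are $C,r_1>0$ such that, for $\phi\in F$ and $\rho\leq\rho'\leq r_1$,
\[
C^{-1}(\rho/\rho')^{\kappa+\eta}h_\phi(\rho')\leq h_\phi(\rho)\leq C(\rho/\rho')^{\kappa-\eta}h_\phi(\rho').
\]
\item[(ii)] If $r_n\to0$ and $\phi_n\in F\setminus\{0\}$, a subsequence of $\phi_n(r_n\cdot)/h_{\phi_n}(r_n)$ converges in $H^1_\loc(\R^N)$ to some $\psi\in\cP_\kappa$ with $h_\psi(1)=1$. In particular $\kappa\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\eta$ so small that $\Gamma\cap[\kappa-\eta,\kappa+\eta]\subseteq\{\kappa\}$. Then (i) follows from \eqref{A}, \eqref{B} and the compactness of the unit sphere of $F$. By (i), Lemma \ref{compact} applies in every ball. The limit satisfies $h_\psi(1)=1$, $h_\psi(\rho)\leq C\rho^{\kappa+\eta}$ for $\rho\geq1$, and $h_\psi(\rho)\leq C\rho^{\kappa-\eta}$ for $\rho\leq1$. So only the degree $\kappa$ can appear in its expansion.
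\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
The first assertion has just been proved (take $F=\R\phi$). Set $k(0):=\infty$. The sets $\{k\geq\sigma\}$ are nested subspaces of $E$, so $k$ takes finitely many finite values $\kappa_1<\dots<\kappa_q$. Let $E_\infty:=\{k=\infty\}$, and let $E_l$ be the orthogonal complement of $\{k>\kappa_l\}$ in $\{k\geq\kappa_l\}$.
\end{proof}

\section{Estimates on the Difference $\lambda-\lambda_{j+i-1}^\e$}\label{s4}

Let $W_\e$ be the $a$-orthogonal complement of $V$ in $V_\e$, and set
\[
\delta_\e:=\sup\{\|w\|_{L^2}\colon w\in W_\e,\ a(w)\leq1\}.
\]

\begin{lemma}
$\delta_\e\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
Let $\e_n\to0$ and $w_n\in W_{\e_n}$ with $a(w_n)\leq1$. Up to a subsequence, $w_n\to w$ weakly in $H^1(\R^N)$ and strongly in $L^2$. The functions $z_n:=(1-\chi_{\e_n})w_n\mathbf 1_\Omega$ are bounded in $V$, by \eqref{poinc} and \eqref{split}. They differ from $w_n$ only on $B_{2R\e_n}\cup T_{\e_n}$, whose measure tends to zero. Hence $w\in V$. Since $w$ is also $a$-orthogonal to $V$, it is zero.
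\end{proof}

\begin{proposition}\label{reduction}
Let $\tau_1(\e)\geq\dots\geq\tau_m(\e)\geq0$ be the eigenvalues of $\cT_\e$ on $E$. Then
\[
\lambda-\lambda^\e_{j+i-1}=\big(1+O(\delta_\e^2)\big)\,\tau_i(\e)\qquad\text{for }i=1,\dots,m.
\]
\end{proposition}

\begin{proof}
We write $\delta=\delta_\e$ and $\tau_i=\tau_i(\e)$. Let $U_\phi\in V_\e$ represent $L_\phi$ with respect to $a$. Then $U_\phi\in W_\e$, $\cT_\e(\phi)=a(U_\phi)$, and
\[
a(U_\phi,w)=\lambda b(\phi,w)\qquad\text{for }w\in W_\e .
\]
Taking $w=U_\phi$ shows that $\tau_1\leq C\delta^2$.

Write $V=V_-\oplus E\oplus V_+$, where $V_-$ is spanned by the first $j-1$ eigenfunctions and the sum is orthogonal for both $a$ and $b$. Let $q_s:=a-(\lambda-s)b$. There are $c>0$ and $s_0\in(0,\lambda)$ such that, for $0\leq s\leq s_0$, we have $q_s\leq-2ca$ on $V_-$ and $q_s\geq2ca$ on $V_+$. For $v=u_-+\phi+u_++w\in V_-\oplus E\oplus V_+\oplus W_\e$,
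\[
q_s(v)=q_s(u_-)+q_s(u_+)+s\|\phi\|^2-2(1-s/\lambda)\,a(U_\phi,w)+a(w)+\mathcal R,
\]
where
\[
|\mathcal R|=(\lambda-s)\,|b(w)+2b(u_-+u_+,w)|\leq c\big(a(u_-)+a(u_+)\big)+C_0\delta^2a(w).
\]
Replacing $\mathcal R$ by plus or minus this bound gives forms $Q^-\leq q_s\leq Q^+$. Both are negative definite on $V_-$ and positive definite on $V_+$. After completing the square in $w$, their remaining part is
\[
(1\pm C_0\delta^2)\,a\Big(w-\frac{1-s/\lambda}{1\pm C_0\delta^2}\,U_\phi\Big)+s\|\phi\|^2-\frac{(1-s/\lambda)^2}{1\pm C_0\delta^2}\,\cT_\e(\phi).
\]
Let $\operatorname{ind}$ denote the maximal dimension of a subspace on which a form is negative definite. Then $\operatorname{ind}Q^+\leq\operatorname{ind}q_s\leq\operatorname{ind}Q^-$, and
\[
\operatorname{ind}Q^\pm=j-1+\#\{n\colon(1-s/\lambda)^2\tau_n>(1\pm C_0\delta^2)s\}.
\]
By the min-max principle, $\lambda-\lambda^\e_{j+i-1}>s$ if and only if $\operatorname{ind}q_s\geq j+i-1$.

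For $s=\tau_i/(1-C_0\delta^2)$ we have $\operatorname{ind}Q^-\leq j+i-2$, so $\lambda-\lambda^\e_{j+i-1}\leq s$. If $\tau_i>0$ and $s=\tau_i(1-\tau_i/\lambda)^2/(1+2C_0\delta^2)$, we have $\operatorname{ind}Q^+\geq j+i-1$, so $\lambda-\lambda^\e_{j+i-1}>s$. If $\tau_i=0$, the lower bound follows from $V\subseteq V_\e$.
\end{proof}

\section{Blow-up Analysis}\label{s5}

\subsection{The Limit of the Torsion Forms}

\begin{proposition}\label{blow}
Let $\e_n\to0$ and $\phi_n\in E$. If $\psi_n:=\phi_n(\e_n\cdot)\to\psi\in\cP$ in $H^1_\loc(\R^N)$, then $\e_n^{2-N}\cT_{\e_n}(\phi_n)\to\cT(\psi)$.
\end{proposition}

\begin{proof}
Let $\Pi_n:=\e_n^{-1}\Omega^{\e_n}$. By \eqref{local} and scaling,
\[
\e_n^{2-N}\cT_{\e_n}(\phi_n)=\max_{v\in H^1_0(\Pi_n)}\{2\ell_n(v)-a(v)\},\qquad
\ell_n(v):=\e_n^2\lambda\int p(\e_n\cdot)\psi_n\chi v-a(\psi_n,\chi v).
\]
Every $v\in C_c^\infty(\Pi)$ is admissible for large $n$, and $\ell_n(v)\to\ell_\psi(v)$. So the lower limit is at least $\cT(\psi)$.

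For the upper limit, let $v_n$ be the maximizers. By \eqref{poinc} the $\ell_n$ are uniformly bounded, hence so is $a(v_n)$. Along a subsequence realizing the upper limit, $v_n\rightharpoonup v$ in $H^1_\loc(\R^N)$, and
\[
\lim_n\{2\ell_n(v_n)-a(v_n)\}\leq2\ell_\psi(v)-a(v).
\]
It remains to approximate $v$ by functions in $C_c^\infty(\Pi)$ in the norm $a^{1/2}$. By \eqref{tan},
\[
\Pi_n\cap B_\rho\subseteq\Pi-\eta_ne_1,\qquad\eta_n:=\rho\,\omega(\rho\e_n)\to0 .
\]
For $\xi\in C_c^\infty(B_\rho)$, the translates $(\xi v_n)(\cdot-\eta_ne_1)$ thus lie in $H^1_0(\Pi)$, and so does their weak limit $\xi v$. For large $\rho$, the function $v$ vanishes on a fixed fraction of the annulus $B_{2\rho}\setminus B_\rho$. Hence
\[
\rho^{-2}\int_{B_{2\rho}\setminus B_\rho}v^2\leq C\int_{B_{2\rho}\setminus B_\rho}|\nabla v|^2\to0\qquad\text{as }\rho\to\infty,
\]
and therefore $a(v-\chi(\cdot/\rho)v)\to0$.
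\end{proof}

\subsection{Limit Profiles under the Dini Condition}

\begin{lemma}\label{strip}
Let $0<\eta<1/5$, and let $D$ be open with $\{d>\eta\}\cap B_4\subseteq D\cap B_4\subseteq\{d>-\eta\}$. Let $v\in H^1_0(D)$ be supported in $B_2$ and satisfy $-\Delta v=F\in L^2(D)$ in $D$. Then
\[
\frac1{25\eta^2}\int_{\{d<4\eta\}}v^2\leq\int_{\{d<4\eta\}}|\nabla v|^2\leq10\,\eta\,\|F\|_{L^2(D)}\|\nabla v\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The first inequality is the Poincar\'e inequality on lines parallel to $e_1$. The function $\hat v:=v(\cdot-5\eta e_1)$ vanishes on $\{d<4\eta\}$ and has compact support in $D$. Since $a(\hat v)=a(v)$,
\[
\int_{\{d<4\eta\}}|\nabla v|^2\leq a(\hat v-v)=-2a(v,\hat v-v)=-2\int_DF(\hat v-v)\leq10\,\eta\,\|F\|_{L^2(D)}\|\nabla v\|_{L^2}.\qedhere
\]
\end{proof}

For $\kappa>0$ and $t\in[\frac12,1]$, let $w_t:=t^{-N-2\kappa}\mathbf 1_{[0,t]}-\mathbf 1_{[0,1]}$ and
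\[
f_t(\rho):=\int_\rho^\infty s^{1-N-2\kappa}\int_0^sw_t(\sigma)\,\sigma^{N+2\kappa-1}\,d\sigma\,ds .
\]
The inner integral vanishes for $s\geq1$, and it is positive for $0<s<1$ if $t<1$. So $f_t(|x|)$ is supported in $\overline{B_1}$, is positive in $B_1$ if $t<1$, and is of class $C^{1,1}$ uniformly in $t$. Wherever a $\kappa$-homogeneous function $P$ is harmonic,
\begin{equation}\label{test}
-\Delta\big(f_t(|x|)P\big)=w_t(|x|)P .
\end{equation}

\begin{proposition}\label{dini}
If $\int_0\omega(r)\,dr/r<\infty$ and $\phi\in E$ has finite order $\kappa$, then $r^{-\kappa}\phi(r\,\cdot)$ converges in $H^1_\loc(\R^N)$, as $r\to0$, to a nonzero element of $\cP_\kappa$.
\end{proposition}

\begin{proof}
Let $Y(r):=r^{-\kappa}\pi_\kappa[\phi(r\,\cdot)]$, and denote by $|\cdot|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of $L^2(B_1)$. By Lemma \ref{uniform}, $r^\kappa|Y(r)|/h_\phi(r)\to1$ and $h_\phi(4r)\leq Ch_\phi(r)$. By the same lemma, it is enough to show that $Y(r)$ has a nonzero limit.

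Fix a small $r$, $t\in[\frac12,1]$, and $P\in\cP_\kappa$ with $|P|=1$. Put $u:=\phi(r\,\cdot)$, $H:=h_\phi(4r)$ and $\eta=\eta(r):=4\omega(4r)+r^2$. A change of variables gives
\begin{equation}\label{moment}
r^\kappa\langle Y(tr)-Y(r),P\rangle=\int w_t(|x|)Pu .
\end{equation}
Let $\zeta:=f_t(|x|)P$ and $v:=\xi u$, where $\xi\in C_c^\infty(B_2)$ equals $1$ near $\overline{B_1}$. Apply Lemma \ref{strip} to $v$ with $D=r^{-1}\Omega$, using the Caccioppoli inequality, and to $\zeta$ with $D=\cC$. With $S:=\{d<4\eta\}$, we get
\[
\eta^{-1}\|v\|_{L^2(S)}+\|\nabla v\|_{L^2(S)}\leq C\eta^{1/2}H,\qquad\eta^{-1}\|\zeta\|_{L^2(S)}+\|\nabla\zeta\|_{L^2(S)}\leq C\eta^{1/2}.
\]
Let $\vartheta:=\min\{1,(d-2\eta)^+/\eta\}$, so that $|\nabla\vartheta|\leq C\eta^{-1}\mathbf 1_S$. Test \eqref{test} with $\vartheta v\in H_0^1(\cC)$, test the equation of $u$ with $\vartheta\zeta\in H_0^1(r^{-1}\Omega)$, and subtract:
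\[
\int w_tP\vartheta u=r^2\lambda\int p(r\,\cdot)u\vartheta\zeta+\int\nabla\vartheta\cdot(v\nabla\zeta-\zeta\nabla v)=O(\eta H).
\]
Also $\int w_tP(1-\vartheta)u=O(\eta^{3/2}H)$. Hence \eqref{moment} yields
\[
|Y(tr)-Y(r)|\leq C\eta(r)\,|Y(r)|\qquad\text{for }t\in[\tfrac12,1].
\]
The Dini condition gives $\sum_n\eta(2^{-n}r)<\infty$. It follows that $|Y|$ stays between two positive constants near $0$, and then that $Y(r)$ converges.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{nondini}}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F:=E_1\oplus\dots\oplus E_q$. We claim that, uniformly for $\phi\in F\setminus\{0\}$ as $\e\to0$,
\begin{equation}\label{equiv}
\frac{\cT_\e(\phi)}{\e^{N-2}\cT(\Psi_\e\phi)}\to1,\qquad C^{-1}\leq\frac{\cT(\Psi_\e\phi)}{\sum_lh_{\phi_l}(\e)^2}\leq C .
\end{equation}
Take $\e_n\to0$ and $\phi^n=\sum_l\phi^n_l\in F$, normalized by $\sum_lh_{\phi^n_l}(\e_n)^2=1$. By Lemma \ref{uniform}(ii), along a subsequence $\phi_l^n(\e_n\cdot)\to\psi_l\in\cP_{\kappa_l}$ in $H^1_\loc(\R^N)$. The function $\psi:=\sum_l\psi_l$ has norm $1$ in $L^2(B_1)$, and $\Psi_{\e_n}\phi^n\to\psi$. By Proposition \ref{blow} and Lemma \ref{posdef}, both $\e_n^{2-N}\cT_{\e_n}(\phi^n)$ and $\cT(\Psi_{\e_n}\phi^n)$ tend to $\cT(\psi)>0$. This proves \eqref{equiv}.

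By Lemma \ref{uniform}(i), for every $\eta>0$, all small $\e$ and $\phi_l\in E_l$,
\[
C_\eta^{-1}\e^{\kappa_l+\eta}\|\phi_l\|\leq h_{\phi_l}(\e)\leq C_\eta\e^{\kappa_l-\eta}\|\phi_l\| .
\]
The min-max principle and \eqref{equiv} now give $\theta_i(\e)=\e^{2k_i+o(1)}$ for $i\leq\dim F$. They also show that the $i$-th eigenvalue $\tilde\tau_i(\e)$ of the form $\phi\mapsto\cT_\e(\phi-\phi_\infty)$ on $E$ is $(1+o(1))\e^{N-2}\theta_i(\e)$. For $i>\dim F$ we have $\tilde\tau_i(\e)=0$. By \eqref{upper}, for every $n$,
\[
\big|\cT_\e(\phi)^{1/2}-\cT_\e(\phi-\phi_\infty)^{1/2}\big|\leq\cT_\e(\phi_\infty)^{1/2}\leq C_n\e^n\|\phi\| .
\]
Hence $|\tau_i(\e)^{1/2}-\tilde\tau_i(\e)^{1/2}|\leq C_n\e^n$, again by min-max. Statements (i) and (ii) follow from Proposition \ref{reduction}.

Under the Dini condition, Proposition \ref{dini} shows that $\mathfrak B_l$ is well defined and injective. Since $\cT$ is positive definite on the finite dimensional space $\bigoplus_l\cP_{\kappa_l}$,
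\[
\cT(\Psi_\e\phi)=(1+o(1))\,\cT\Big(\sum_l\e^{\kappa_l}\mathfrak B_l\phi_l\Big)\qquad\text{uniformly for }\phi\in F .
\]
Lemma \ref{graded}, applied to the inner product space $(\cP,\cT)$, gives (iii).
\end{proof}

\begin{remark}\label{square}
Take $\Omega=(0,\pi)\times(-\frac\pi2,\frac\pi2)$, $p\equiv1$, $\lambda=\lambda_2=\lambda_3=5$, and $\Sigma=(c-1,c+1)$ with $0<c<1$. Then $E_1$ is spanned by $\sin2x_1\cos x_2$ and $E_2$ by $\frac2\pi\sin x_1\sin2x_2$. By symmetry about the line $x_2=c$, the functions $x_1^+$ and $x_1^+(x_2-c)$ are $\cT$-orthogonal. Therefore
\[
\lim_{\e\to0}\frac{\lambda_3-\lambda_3^\e}{\e^4}=\frac{16}{\pi^2}\,\cT\big(x_1^+(x_2-c)\big),
\]
which does not depend on $c$. Omitting the minimum in \eqref{schur} would add the positive quantity $16\pi^{-2}c^2\,\cT(x_1^+)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{nondini}]
The eigenvalue $\lambda=\lambda_1$ is simple and has an eigenfunction $\phi>0$. The Harnack inequality along the $x_1$-axis gives $\phi(re_1)\geq cr^M$ for some $M$, so $\phi$ has finite order. Its blow-up limits are nonnegative, and hence not orthogonal to $x_1^+$. Thus $k(\phi)=1$ and $\phi(r\,\cdot)/h_\phi(r)\to c_Nx_1^+$ with $c_N>0$. Set
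\[
y(r):=r^{-1}\int_{B_1}\phi(rx)\,x_1\,dx .
\]
For small $r$ this is comparable to $h_\phi(r)/r$. By Theorem \ref{main}(ii), $\lambda_1-\lambda_1^\e=\e^{N+o(1)}$, and $\e^{-N}(\lambda_1-\lambda_1^\e)$ is comparable to $y(\e)^2$.

Let $u:=\phi(r\,\cdot)$. By Kato's inequality, $\mu_r:=\Delta u+r^2\lambda p(r\,\cdot)u$ is a nonnegative measure on $\R^N$, supported in $r^{-1}\partial\Omega$. The measures $\mu_r/h_\phi(r)$ converge weakly to $c_N$ times the surface measure of $\{x_1=0\}$. In particular, $\mu_r(B_{1/2}\setminus\overline{B_{1/4}})\geq c\,h_\phi(r)$ for small $r$. Using \eqref{test} in all of $\R^N$, with $P=x_1$, $\kappa=1$ and $t=\frac12$, we find
\[
r\big(y(r/2)-y(r)\big)=\int w_{1/2}(|x|)\,x_1u=-\int f_{1/2}(|x|)\,x_1\,d\mu_r+O\big(r^2h_\phi(r)\big).
\]
In the first case of the theorem, $x_1\geq|x|\,\omega_*(r|x|)$ on $B_1\cap\operatorname{supp}\mu_r$, and so
\[
y(r/2)\leq\big(1-c\,\omega_*(r/4)+Cr^2\big)\,y(r).
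\]
In the second case we get in the same way $y(r/2)\geq(1+c\,\omega_*(r/4)-Cr^2)\,y(r)$. Since $\sum_n\omega_*(2^{-n}r)=\infty$, the sequence $y(2^{-n}r)$ tends to $0$ or to $\infty$, respectively. By Lemma \ref{uniform}(i), $y$ is comparable at comparable radii, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{infinite}}\label{s7}

In this section $N\geq3$ and $p\equiv1$. We raise the vanishing order of an eigenfunction infinitely many times, by modifying the boundary at smaller and smaller scales and with smaller and smaller slopes.

We shall use the following stability property. Suppose that open sets $O_n$ coincide with a bounded open set $O$ outside $\overline{B_{r_n}}$, where $r_n\to0$. Since a point has zero capacity, $H^1_0(O_n)\to H^1_0(O)$ in the sense of Mosco. Hence (see \cite{Da}):
\begin{enumerate}
\item[(S)] \emph{all the eigenvalues converge, and the normalized eigenfunctions corresponding to a simple eigenvalue of $O$ converge in $L^2$, up to sign.}
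\end{enumerate}
As usual, $\cD(O)$ denotes the completion of $C_c^\infty(O)$ in the norm $\|\nabla\cdot\|_{L^2}$.

\subsection{Crossing of Homogeneous Profiles}

For $|s|<1$ let $\cC_s:=\{x_1>s|x'|\}$. Let $\theta$ denote the angle with $e_1$. By separation of variables, the homogeneous harmonic functions in $\cC_s$ which vanish on $\partial\cC_s$ have a basis, orthonormal in $L^2(B_1)$, of the form
\[
Q_i^s(x)=|x|^{\gamma_i(s)}\,y^s_{\ell,n}(\theta)\,Z(x'/|x'|),\qquad i=(\ell,n,Z).
\]
Here $Z$ runs over a fixed orthonormal basis of the spherical harmonics of degree $\ell\geq0$ on $\mathbb S^{N-2}$, and $y^s_{\ell,n}$ is the $n$-th eigenfunction of a Sturm--Liouville problem on $(0,\frac\pi2-\arctan s)$. The eigenvalues of that problem are simple. Hence $\gamma_i(s)=\gamma_{\ell,n}(s)$ and, with a suitable choice of sign, $Q_i^s\in L^2(B_1)$ depend continuously on $s$. The increasing rearrangement of the degrees $\gamma_i(s)$ is continuous as well, by min-max. For the half-space, $\gamma_{\ell,n}(0)=\ell+2n-1$.

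A \emph{state} is a triple $z=(s,\gamma,P)$, where $|s|<1$ and $P$ is a linear combination of the $Q_i^s$ of degree $\gamma$ with $\|P\|_{L^2(B_1)}=1$. States carry the topology of $\R^2\times L^2(B_1)$.

\begin{lemma}\label{cross}
There are $k_0\geq2$ and numbers $\delta_k\in(0,1)$, $k\geq k_0$, with $\delta_k\to0$, such that the following holds. Every state $(0,k,P)$ with $k\geq k_0$ is joined to some state $(0,k',P')$ with $k'>k$ by a continuous path of states along which $|s|\leq\delta_k$.
\end{lemma}

\begin{proof}
It suffices to construct such a path with $|s|\leq\delta$, for any fixed $\delta\in(0,1)$ and all large $k$. Let $\alpha:=\frac12\arctan\delta$. Using test functions supported in $\alpha<\theta<\frac\pi2+2\alpha$ and the Liouville transformation, we get
\[
\limsup_{n\to\infty}\frac{\gamma_{0,n}(-\delta)}{n}\leq\frac{\pi}{\pi/2+\alpha}<2 .
\]
On the other hand, $\gamma_{\ell,1}(s)\geq\ell$, by comparison with the whole sphere. Take $n:=\lceil k/2\rceil+1$ and $k':=2n-1>k$. For large $k$,
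\[
\gamma_{k-1,1}(0)=k<k'=\gamma_{0,n}(0),\qquad\gamma_{k-1,1}(-\delta)\geq k-1>\gamma_{0,n}(-\delta).
\]
Hence $\gamma_{k-1,1}(s^*)=\gamma_{0,n}(s^*)$ for some $s^*\in(-\delta,0)$.

The path has four pieces. At $s=0$, rotate $P$ into a mode of type $(k-1,1)$. Follow this mode to $s=s^*$. There, rotate it into the mode of type $(0,n)$. Finally, follow the latter back to $s=0$. Both rotations take place in the unit sphere of a space of dimension at least $2$, which is connected.
\end{proof}

\subsection{Changing the Profile of an Eigenfunction}

Fix $j$. We say that a bounded domain $\Omega$ \emph{realizes} the state $(s,\gamma,P)$ if it coincides with $\cC_s$ near $0$, its $j$-th eigenvalue is simple, and a corresponding eigenfunction $u$ satisfies $r^{-\gamma}u(r\,\cdot)\to P$ in $L^2_\loc(\R^N)$. By the Caccioppoli inequality, the convergence is then also weak in $H^1_\loc(\R^N)$.

\begin{proposition}\label{convert}
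Let $z_0=(s_0,\gamma_0,P_0)$ be a state and $\delta>0$. There is a neighbourhood $\mathcal U$ of $z_0$ with the following property. Let $z=(s,\gamma,P)$ and $z'=(s',\gamma',P')$ belong to $\mathcal U$, and let $\Omega$ realize $z$. Then for every small $r$ there is a domain $\Omega'$ realizing $z'$ such that
\[
\Omega'\setminus B_r=\Omega\setminus B_r,\qquad\Omega'\cap B_{2r}=\{x_1>G(x')\}\cap B_{2r},
\]
where $G$ is smooth away from $0$, $G(0)=0$, $G(x')=s|x'|$ for $|x'|\geq r$, and $|\nabla G|\leq|s|+\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the deformations.} Let $I:=\{i\colon\gamma_i(s_0)\leq\gamma_0\}$, a finite set. For $i\in I$ let $K_i\in\cD(\cC_{s_0})$ solve $-\Delta K_i=Q_i^{s_0}\mathbf 1_{B_{1/4}}$. Outside $B_{1/4}$, the function $K_i$ is a positive multiple of $|x|^{2-N-2\gamma_i(s_0)}Q_i^{s_0}$.

We claim that the products $\partial_\nu P_0\,\partial_\nu K_i$, $i\in I$, are linearly independent on $\partial\cC_{s_0}\cap(B_1\setminus\overline{B_{1/2}})$. By uniqueness for the Cauchy problem, $\partial_\nu P_0\neq0$ on some open piece of this surface. If $\sum_ic_i\partial_\nu K_i=0$ on that piece, then, for the same reason, $\sum_ic_iK_i=0$ in $\cC_{s_0}\setminus\overline{B_{1/4}}$. Orthogonality on spheres gives $c_i=0$ for all $i$. Since $e_1\cdot\nu\neq0$, the claim allows us to choose $\xi_l\in C_c^\infty(B_1\setminus\overline{B_{1/2}})$, $l\in I$, with
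\begin{equation}\label{dual}
\int_{\partial\cC_{s_0}}\xi_l\,(e_1\cdot\nu)\,\partial_\nu P_0\,\partial_\nu K_i\,dS=\delta_{il}\qquad\text{for }i,l\in I,
\end{equation}
where $\nu$ is the outer normal. Fix $\chi_0\in C_c^\infty(B_1)$ with $\chi_0=1$ on $B_{1/2}$. For $t\in\R^I$ define
\[
\Theta(x):=x+\Big((s'-s)|x'|\chi_0(x)+\sum_{l\in I}t_l\xi_l(x)\Big)e_1 .
\]
If $|t|$ and $|s'-s|$ are small, $\Theta$ is a bi-Lipschitz homeomorphism of $\R^N$, equal to the identity outside $B_1$. It maps $\cC_s$ onto the epigraph of $G_1(x'):=\Theta_1(s|x'|,x')$, we have $|\nabla G_1|\leq|s|+\delta$, and
\begin{equation}\label{inner}
\Theta(\cC_s)\cap B_{1/4}=\cC_{s'}\cap B_{1/4}.
\end{equation}

\emph{Step 2: the limit problem.} Put $J:=\det D\Theta$ and $A:=J\,D\Theta^{-1}D\Theta^{-T}$. Let $w\in\cD(\cC_s)$ be the unique solution of
\begin{equation}\label{model}
\int A\nabla w\cdot\nabla v=-\int(A-\Id)\nabla P\cdot\nabla v\qquad\text{for all }v\in\cD(\cC_s).
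\end{equation}
Set $\Phi:=(P+w)\circ\Theta^{-1}$ and
\[
F_i(t,z,z'):=\int_{B_{1/4}}(\Phi-P')\,Q_i^{s'},\qquad i\in I.
\]
The map $F=(F_i)_{i\in I}$ is continuous. Indeed, $\int_{B_1}|\nabla P|^2=\gamma(N+2\gamma)$, so along a convergent sequence of parameters the functions $w$ are bounded in $\cD(\R^N)$. Every weak limit vanishes outside the limit cone and solves the limit equation \eqref{model}. By uniqueness, the whole sequence converges in $L^2_\loc$.

Now let $z=z'=z_0$ and $X:=\sum_lt_l\xi_le_1$. Then $\Theta$ is the identity on $B_{1/2}$, $\|\nabla w\|_{L^2}=O(|t|)$, and $A-\Id=\dot A+O(|t|^2)$ with $\dot A:=(\dive X)\Id-DX-DX^T$. Hence
\[
F_i(t,z_0,z_0)=\int\nabla w\cdot\nabla K_i=-\int\dot A\nabla P_0\cdot\nabla K_i+O(|t|^2).
\]
In the part of $\cC_{s_0}$ where $X$ is supported, $P_0$ and $K_i$ are harmonic and smooth up to the boundary. There,
\[
\dot A\nabla P_0\cdot\nabla K_i=\dive\big[(\nabla P_0\cdot\nabla K_i)X-(X\cdot\nabla P_0)\nabla K_i-(X\cdot\nabla K_i)\nabla P_0\big].
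\]
Both gradients are normal on $\partial\cC_{s_0}$. By the divergence theorem and \eqref{dual},
\[
F_i(t,z_0,z_0)=\int_{\partial\cC_{s_0}}(X\cdot\nu)\,\partial_\nu P_0\,\partial_\nu K_i\,dS+O(|t|^2)=t_i+O(|t|^2).
\]
We can therefore fix first a small $\tau>0$, and then $\mathcal U$, so that the conclusions of Step 1 hold and
\begin{equation}\label{close}
|F(t,z,z')-t|\leq\tau/2\qquad\text{for }|t|\leq\tau\text{ and }z,z'\in\mathcal U .
\end{equation}
Shrinking $\mathcal U$, we also have $\gamma_i(s')>\gamma'$ for all $i\notin I$ and $z'\in\mathcal U$.

\emph{Step 3: blow-up.} Let $\Omega$ realize $z$, with eigenvalue $\lambda$ and eigenfunction $u$. Put $\Theta_r:=r\Theta(\cdot/r)$ and $\Omega_{r,t}:=\Theta_r(\Omega)$. By (S), for small $r$ and $|t|\leq\tau$, the $j$-th eigenvalue $\lambda_{r,t}$ of $\Omega_{r,t}$ is simple, and it tends to $\lambda$ uniformly in $t$. Also by (S), its eigenfunction $u_{r,t}$ can be normalized so that
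\[
y:=u_{r,t}\circ\Theta_r-u\in H^1_0(\Omega)\qquad\text{satisfies}\qquad\int yu=0 .
\]
By simplicity, $u_{r,t}\in L^2$ depends continuously on $t$. With $A_r:=A(\cdot/r)$ and $J_r:=J(\cdot/r)$ we have, for all $\zeta\in H^1_0(\Omega)$,
\begin{multline}\label{y}
\int A_r\nabla y\cdot\nabla\zeta-\lambda_{r,t}\int J_ry\zeta-(\lambda_{r,t}-\lambda)\int u\zeta\\
=-\int(A_r-\Id)\nabla u\cdot\nabla\zeta+\lambda_{r,t}\int(J_r-1)u\zeta .
\end{multline}
The integrands on the right vanish outside $B_r$, so the right side is at most $Cr^{\gamma+N/2-1}\|\nabla\zeta\|_{L^2}$ in absolute value. We claim that, uniformly in $t$,
\begin{equation}\label{ybound}
\|\nabla y\|_{L^2}+|\lambda_{r,t}-\lambda|\leq Cr^{\gamma+N/2-1}.
\end{equation}
If not, divide \eqref{y} by the left side of \eqref{ybound} and pass to weak limits along a sequence $r_n\to0$ on which the bound degenerates. We obtain $\hat y\in H^1_0(\Omega)$ and $\mu\in\R$ with $-\Delta\hat y-\lambda\hat y=\mu u$ and $\int\hat yu=0$. Testing with $u$ gives $\mu=0$, and simplicity gives $\hat y=0$. Taking $\zeta=y$ in \eqref{y} then shows that the normalized gradients tend to zero strongly. This contradicts the normalization.

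By \eqref{ybound}, the functions $r^{-\gamma}y(r\,\cdot)$ are bounded in $\cD(\R^N)$. Along sequences $r_n\to0$, $t_n\to t$, every weak limit vanishes outside $\cC_s$. Rescaling \eqref{y} shows that it solves \eqref{model}, so it equals $w$. Consequently the continuous maps $F^r$ defined by
\[
F^r_i(t):=\int_{B_{1/4}}\big(r^{-\gamma}u_{r,t}(r\,\cdot)-P'\big)\,Q_i^{s'},\qquad i\in I,
\]
converge to $F(\cdot,z,z')$ as $r\to0$, uniformly for $|t|\leq\tau$.

\emph{Step 4: cancellation of the lower modes.} By \eqref{close}, for small $r$ we have
\begin{equation}\label{spare}
|F^r(t)-t|\leq3\tau/4\qquad\text{for }|t|\leq\tau .
\end{equation}
Brouwer's theorem, applied to $t\mapsto t-F^r(t)$, gives $t$ with $F^r(t)=0$. Let $\Omega':=\Omega_{r,t}$, $u':=u_{r,t}$, $\lambda':=\lambda_{r,t}$ and $G:=rG_1(\cdot/r)$. By \eqref{inner}, we can separate variables in $B_{r/4}$:
\[
u'=\sum_ic_i\,\mathcal J_{\gamma_i(s')}(|x|)\,Q_i^{s'},\qquad
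\mathcal J_\sigma(\rho):=\sum_{n\geq0}\frac{(-\lambda'\rho^2/4)^n}{n!\,(\sigma+N/2)_n}.
\]
Here $(\cdot)_n$ is the rising factorial, and $\frac34\leq\mathcal J_\sigma\leq1$ on $[0,r]$ for all $\sigma>0$ when $r$ is small. The equation $F^r(t)=0$ says that
\[
\beta(\gamma_i(s'))\,c_i=\int_{B_1}P'Q_i^{s'}\qquad\text{for }i\in I,
\]
with a factor $\beta>0$ which depends on $i$ only through the degree. All the modes of degree at most $\gamma'$ have their index in $I$. So $c_i=0$ whenever $\gamma_i(s')<\gamma'$, and the part of degree $\gamma'$ is $P'/\beta(\gamma')$. It follows that $\rho^{-\gamma'}\beta(\gamma')u'(\rho\,\cdot)\to P'$ in $L^2_\loc$ as $\rho\to0$. Thus $\Omega'$ realizes $z'$.
\end{proof}

\subsection{Construction of the Domain}

\begin{proof}[Proof of Theorem \ref{infinite}]
Let $k_0$ be as in Lemma \ref{cross}, and let
\[
\Omega_*:=\{x_1>0,\ x_1^2+x_2^2<1\}\times(-\alpha,\alpha)^{N-2}.
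\]
Write $x_2+\mathrm ix_1=\varrho e^{\mathrm i\vartheta}$, and let $\varrho_0$ be the first positive zero of the Bessel function $J_{k_0}$. Then
\[
J_{k_0}(\varrho_0\varrho)\,\sin(k_0\vartheta)\prod_{l=3}^N\cos\frac{\pi x_l}{2\alpha}
\]
is an eigenfunction of $\Omega_*$. Bessel functions of distinct nonnegative integer orders have no common positive zero (Siegel's theorem, \cite[\S15.28]{Wa}). So the eigenvalue is simple if $\alpha$ is small. Call its index $j$. Then $\Omega_*$ realizes a state $z_0=(0,k_0,P_0)$.

We first remove the edges. Apply the proof of Proposition \ref{convert} to $\Omega_*$ with $z=z'=z_0$, and fix $r$ so that \eqref{spare} holds. Exhaust $\Omega_*$ by an increasing sequence of smooth domains which agree with it near $\overline{B_{2r}}$, and define $F^r$ for these domains in the same way. By Mosco convergence and simplicity, these maps converge to the original one, uniformly for $|t|\leq\tau$. So one of them satisfies $|F^r(t)-t|\leq\tau$, and Step 4 applies to it. We obtain a smooth domain $\Omega_0$ which realizes $z_0$ and satisfies \eqref{room}.

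Suppose that $\Omega_n$ realizes a state $(0,k_n,P_n)$, and let $u_n$ be its normalized $j$-th eigenfunction. Choose $\rho_n<2^{-n}$ such that
\begin{equation}\label{small}
h_{u_n}(\rho_n)<\rho_n^{k_n-1}.
\end{equation}
By (S) there is $\bar r_n\in(0,\rho_n)$ with the following property: every open set which agrees with $\Omega_n$ outside $\overline{B_{\bar r_n}}$ has a simple $j$-th eigenvalue, and its normalized eigenfunction satisfies \eqref{small}. We may take $\bar r_n$ decreasing in $n$.

Consider the path given by Lemma \ref{cross}, starting at $(0,k_n,P_n)$. By compactness it contains a finite chain of states, joining its endpoints, in which any two consecutive states lie in a common neighbourhood $\mathcal U$ given by Proposition \ref{convert} with $\delta=\delta_{k_n}$. Apply the proposition along this chain, each time with a radius smaller than $\bar r_n$ and so small that the modification takes place where the current domain is conical. The result is a domain $\Omega_{n+1}$ which realizes a state $(0,k_{n+1},P_{n+1})$ with $k_{n+1}>k_n$. It agrees with $\Omega_n$ outside $B_{\bar r_n}$. The new portions of boundary are graphs of slope at most $2\delta_{k_n}$.

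Let $\Omega:=\bigcup_n(\Omega_n\setminus\overline{B_{\bar r_n}})$. This domain agrees with $\Omega_n$ outside $\overline{B_{\bar r_n}}$ for every $n$, and its boundary is smooth away from $0$. Near $0$ it is the epigraph of a function $G$ with $G(0)=0$. Since $\delta_{k_n}\to0$, we have $\nabla G(x')\to0$ as $x'\to0$. So $\Omega$ is of class $C^1$, and it satisfies \eqref{tan} with $g=0$ and \eqref{room}.

By the choice of $\bar r_n$, the $j$-th eigenvalue of $\Omega$ is simple, and its normalized eigenfunction $\phi$ satisfies $h_\phi(\rho_n)<\rho_n^{k_n-1}$ for all $n$. Since $k_n\to\infty$ and the limit defining $k(\phi)$ exists by Proposition \ref{order}, we get $k(\phi)=\infty$. The last assertion follows from Theorem \ref{main}(i).
\end{proof}

\section{Appendix}

The following lemma is a coordinate-free form of the Gram--Schmidt argument in \cite{ALM}.

\begin{lemma}\label{graded}
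Let $F=E_1\oplus\dots\oplus E_q$ be an orthogonal sum of Euclidean spaces, and let $\kappa_1<\dots<\kappa_q$. Let $\mathfrak B_l\colon E_l\to H$ be injective linear maps into an inner product space, with linearly independent ranges, and put $Z_l:=\sum_{n<l}\mathfrak B_nE_n$. Then, as $\e\to0$, the eigenvalues of the form
\[
F\ni\phi\longmapsto\Big|\sum_l\e^{\kappa_l}\mathfrak B_l\phi_l\Big|^2
\]
are $(1+o(1))\,\e^{2\kappa_l}\mu_{l,n}$, where $\mu_{l,n}>0$ are the eigenvalues of $\phi\mapsto\operatorname{dist}(\mathfrak B_l\phi,Z_l)^2$ on $E_l$.
\end{lemma}

\begin{proof}
Let $R_l\phi$ be the component of $\mathfrak B_l\phi$ orthogonal to $Z_l$. The maps $R_l$ are injective, their ranges are mutually orthogonal, and $Z_n=\bigoplus_{l<n}R_lE_l$. Hence $\mathfrak B_n=R_n+\sum_{l<n}R_lM_{ln}$ for some linear maps $M_{ln}\colon E_n\to E_l$. Define $S_\e\colon F\to F$ by
\[
(S_\e\phi)_l:=\phi_l+\sum_{n>l}\e^{\kappa_n-\kappa_l}M_{ln}\phi_n .
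\]
Then $S_\e\to\Id$ and
\[
\Big|\sum_l\e^{\kappa_l}\mathfrak B_l\phi_l\Big|^2=\sum_l\e^{2\kappa_l}\,|R_l(S_\e\phi)_l|^2 .
\]
The min-max principle gives the conclusion.
\end{proof}

\end{document}
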